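\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ks}{k^{\mathrm{sep}}}
\newcommand{\ksx}{(k^{\mathrm{sep}})^\times}
\newcommand{\inv}{^{-1}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\allR}{\widetilde{\mathscr{R}}_\Gamma}
\newcommand{\allT}{\widetilde{\mathscr{T}}_\Gamma}
\newcommand{\allr}{\tilde{\mathrm{r}}_\Gamma}
\newcommand{\ty}{\mathsf}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\chr}{char}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

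\title[Lifting group actions on root data]
{Lifting group actions on root data\\ without an invariant base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a field $k$, a finite group $\Gamma$, and an action of
$\Gal(k)\times\Gamma$ on a reduced root datum.
Adler and Lansky proved that if $\Gamma$ stabilizes a base, then the action
comes from a reductive $k$-group and a maximal $k$-torus with an action of
$\Gamma$.
We replace their hypothesis by a finitely checkable condition that is
necessary and sufficient for this conclusion to hold for all fields and all
Galois actions.
The condition holds whenever no element of $\Gamma$ negates a long root in a
component of type $\ty C_n$ ($n\ge3$), $\ty E_n$, or $\ty F_4$.

For $\Gamma$ of order two we list all actions that satisfy the condition.
We also find all pairs $(k,\Gamma)$ for which the theorem of Adler and Lansky
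needs no hypothesis on the action.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $\Gamma$ is a finite group, $k$ is a field, and
$\Gal(k)=\Gal(\ks/k)$.
Root data are reduced, and Galois actions are continuous.

A connected reductive $k$-group $G$, a maximal $k$-torus $T\subseteq G$, and a
homomorphism $\varphi\colon\Gamma\to\Aut_k(G,T)$ together determine an action
of $\Gal(k)\times\Gamma$ on the root datum $\Psi(G,T)$.
Say that an action of $\Gal(k)\times\Gamma$ on a root datum \emph{lifts} if it
is isomorphic to one of this form.
Adler and Lansky \cite[Theorem 1]{AL} proved that if $\Gamma$ stabilizes a base,
then the action lifts, whatever the field and the Galois action may be.
We sharpen their theorem in three ways.
\begin{enumerate}[(A)]
\item
We find the exact condition on the action of $\Gamma$ under which the same
conclusion holds, together with a simple sufficient condition that is far
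weaker than the existence of a stable base.
\item
For $\Gamma$ of order two, we classify the actions that satisfy the exact
condition.
\item
We classify the pairs $(k,\Gamma)$ for which every action lifts.
\end{enumerate}

For the precise statements, let $\allR$ be the set of isomorphism classes of all
root data with an action of $\Gal(k)\times\Gamma$.
Let $\allT$ be the set of all triples $(G,T,\varphi)$, taken up to the
equivalence of \cite{AL}: two triples are identified if some
$\ks$-isomorphism $G\to G'$ restricts to a $\Gamma$-equivariant
$k$-isomorphism $T\to T'$.
Passage to root data gives a map
\[
\allr\colon\allT\longrightarrow\allR .
\]
The theorem of \cite{AL} says that $\allr$ is bijective over the part of
$\allR$ where $\Gamma$ stabilizes a base.

Let $\Psi$ be a root datum with root system $\Phi$.
Write $Y=\Hom(\Z\Phi,\Z)$ for the coweight lattice and put $\bY=Y/2Y$.
After choosing positive roots, the formula
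\begin{equation}
\label{eq:tau}
\tau(g,h)=\sum_{\alpha>0,\ g\inv\alpha<0,\ (gh)\inv\alpha>0}\alpha^\vee
\ \in\bY
\end{equation}
defines a $2$-cocycle, the \emph{Tits cocycle}, on any group that acts on $\Phi$.
We call an irreducible component of $\Phi$ \emph{critical} if its type is
$\ty C_n$ with $n\ge 3$, $\ty E_6$, $\ty E_7$, $\ty E_8$, or $\ty F_4$.
A \emph{critical root} is a long root of a critical component.
(In type $\ty E$ all roots count as long.)

Here is the main result.

\begin{thm}
\label{thm:main}
The map $\allr$ is injective.
Let $\Lambda$ be a finite group, and let $\Lambda\times\Gamma$ act on a root
datum $\Psi$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item
For every field $k$ and every continuous homomorphism $\Gal(k)\to\Lambda$,
the resulting action of $\Gal(k)\times\Gamma$ on $\Psi$ lifts.
\item
The class of $\tau$ in $H^2(\Lambda\times\Gamma,\bY)$ is a sum of classes
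\[
\cores_{H\times\Gamma}^{\Lambda\times\Gamma}(\chi\cup\xi),
\qquad
H\le\Lambda,\quad \chi\in\Hom(H,\Z/2),\quad \xi\in H^1(H\times\Gamma,Y).
\]
\end{enumerate}
Both hold if no element of $\Gamma$ sends a critical root to its negative.
\end{thm}

Condition (b) involves no field, and deciding it is a finite computation.
A Galois action commuting with $\Gamma$ factors through a finite subgroup
$\Lambda$ of the centralizer of $\Gamma$ in $\Aut(\Psi)$.
So (b), imposed for all such $\Lambda$, is the weakest hypothesis on the action
of $\Gamma$ that can replace the one in \cite{AL}.
For semisimple $\Psi$ one need only take $\Lambda$ to be the whole centralizer.
The last sentence of the theorem applies when $\Gamma$ stabilizes a base, when
$|\Gamma|$ is odd, and, for arbitrary $\Gamma$, when all components have type
$\ty A$, $\ty B$, $\ty D$, or $\ty G$.

Groups of order two correspond to symmetric pairs with a stable maximal torus.
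For these we can give a list.

\begin{thm}
\label{thm:involutions}
Let $\Gamma=\langle\theta\rangle$ have order two and act on a root datum $\Psi$.
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item
For every field $k$ and every action of $\Gal(k)$ on $\Psi$ commuting with
$\theta$, the action of $\Gal(k)\times\Gamma$ lifts.
\item
For each $\theta$-stable critical component $\Phi_1$ there is a sign
$\eta=\pm1$ such that the set
\[
\{\alpha\in\Phi_1\mid \alpha\text{ is long and }\theta\alpha=\eta\alpha\}
\]
is empty, or else $\Phi_1$ has type $\ty E$ and this set is a root system of
type $\ty D_4$.
\end{enumerate}
\end{thm}

For example, the reflection in a critical root never satisfies (b).
Over a separably closed field every action of a group of order two lifts, so
the failures in Theorem \ref{thm:involutions} are caused by the interaction of
$\theta$ with the Galois group.
Next we fix $k$ and $\Gamma$ and let the root datum vary.

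\begin{thm}
\label{thm:pairs}
The map $\allr$ is a bijection if and only if at least one of the following
holds:
\begin{enumerate}[\rm(i)]
\item $\chr k=2$;
\item $|\Gamma|$ is odd;
\item $|\Gamma|$ is not divisible by $4$, and every finite separable extension
of $k$ has odd degree.
\end{enumerate}
\end{thm}

The three theorems are proved in \S\ref{sec:proofs}.
Adler and Lansky also show that, under their hypothesis, $G$ can be taken
quasisplit. In \S\ref{sec:quasisplit} we show that this refinement can fail
without a stable base, and we recover it over many arithmetic fields when
$\Gamma$ negates no root.

Several special cases and tools come from earlier work.
For trivial $\Gamma$, lifting follows from the theorem of Gille \cite{Gi} and
Raghunathan \cite{Ra}, which is the main input to \cite{AL} and was extended to
rings by Gille and Lee \cite{GL}. We do not use it.
Over an algebraically closed field, lifting Weyl groups and their elements is a
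classical problem \cite{Ti,CWW,AH}.
In particular, it is known from \cite{CWW,AH} that in characteristic not two
the critical types are those whose Weyl group does not lift to the adjoint
group. The matrix splittings in Lemma \ref{lem:critical} and the element of
order four in the proof of Theorem \ref{thm:pairs} can be found in
\cite[\S4]{AH}.
Thorne \cite{Th} and Romano \cite{Ro} construct rational lifts of $-1$ and of
elliptic automorphisms of simply laced root lattices, starting from an
auxiliary central extension with Galois action.
Formula \eqref{eq:tau} and the $a$-data of Lemma \ref{lem:a-data} are due to
Langlands and Shelstad \cite[\S\S2.1--2.2]{LS}. When $\Gamma$ negates no root at
all, lifting is a short consequence of their calculation.
Finally, the shape of condition (b) in Theorem \ref{thm:main}, and the use of a
generic Galois extension to obtain it, are modelled on the descriptions of
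negligible classes by Gherman and Merkurjev \cite{GM} and Merkurjev and Scavia
\cite{MS}. Their theorems concern finite coefficient modules and have no factor
$\Gamma$, so we give the argument in full.

\section{Cocycles attached to sets of roots}
\label{sec:cocycles}

Let $\Psi$ be a root datum, choose positive roots in $\Phi$, and put
$A=\Aut(\Phi)$. Let $W$ be the Weyl group.
Suppose that $R=-R\subseteq\Phi$ is stable under some group acting on $\Phi$.
Define $\tau_R$ on that group by restricting the sum \eqref{eq:tau} to
$\alpha\in R$.

Let $e(g)$ be the $\Z/2$-valued function on $R/\{\pm1\}$ that equals $1$ at
$\pm\alpha$ exactly when $\alpha$ and $g\inv\alpha$ have opposite signs.
Then $e$ is a $1$-cocycle with values in the ring of such functions, and
$\tau_R$ is the image of $e\cup e$ under the equivariant map
$f\mapsto\sum_{\pm\alpha}f(\pm\alpha)\alpha^\vee$ (compare \cite{DW}).
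Thus $\tau_R$ is a $2$-cocycle. It is additive for disjoint unions of sets $R$.

Let $\rho_R$ be half the sum of the coroots of the positive roots in $R$. Then
\begin{equation}
\label{eq:rho}
\rho_R-g\rho_R=\sum_{\alpha\in R,\ \alpha>0,\ g\inv\alpha<0}\alpha^\vee .
\end{equation}
Taking $g$ to be a simple reflection, we see that $\rho_R\in Y$ whenever $R$ is
$W$-stable.

We recall the meaning of $\tau=\tau_\Phi$.
Let $(G_0,T_0)$ be the pinned split group over $\Z$ with root datum $\Psi$.
For any field $F$, the isomorphism theorem \cite[Exp.~XXIII--XXV]{SGA3} gives an
exact sequence
\begin{equation}
\label{eq:aut}
1\longrightarrow Y\otimes F^\times\longrightarrow \Aut_F(G_0,T_0)
\longrightarrow\Aut(\Psi)\longrightarrow 1,
\end{equation}
where $Y\otimes F^\times$ is the group of $F$-points of the adjoint torus.
We write $y(c)$ for $y\otimes c$.
Decompose $g\in\Aut(\Psi)$ as $wd$, where $w\in W$ and $d$ preserves the
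positive roots. Let $n(g)$ be $\Int(n_w)$ composed with the pinned automorphism
defined by $d$, where $n_w$ is the Tits representative of $w$. Then $n(g)$ is
defined over $\Z$, and \cite[Lemma 2.1.A]{LS} states that
\begin{equation}
\label{eq:LS}
n(g)\,n(h)=\tau(g,h)(-1)\cdot n(gh).
\end{equation}

For explicit calculations, take the split semisimple Lie algebra over $\Q$ with
root system $\Phi$, and a Chevalley basis $\{X_\alpha\}$ extending the pinning,
with $[X_\alpha,X_{-\alpha}]=\alpha^\vee$.
Let $\tA$ be the group of automorphisms that preserve the Cartan subalgebra and
permute the vectors $\pm X_\alpha$.
By \eqref{eq:LS}, it is the extension of $A$ by $\bY$ with cocycle $\tau$.
We continue to write its subgroup $\bY$ additively.
We use the following standard facts.
The Chevalley involution $\omega\colon X_\alpha\mapsto-X_{-\alpha}$ is central
in $\tA$.
For each root $\beta$, the element
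$n_\beta=\exp(\operatorname{ad}X_\beta)\exp(-\operatorname{ad}X_{-\beta})
\exp(\operatorname{ad}X_\beta)$ of $\tA$ lifts the reflection $s_\beta$, sends
$X_\beta$ to $-X_{-\beta}$, and has square $\beta^\vee$. Hence
\begin{equation}
\label{eq:square}
(y\,n_\beta)^2=(\pair{\beta}{y}+1)\,\beta^\vee\qquad(y\in\bY).
\end{equation}
If $\beta,\beta'$ are orthogonal long roots, then $\beta\pm\beta'$ are not
roots, so $n_\beta$ fixes $X_{\pm\beta'}$ and commutes with $n_{\beta'}$.

\begin{lem}
\label{lem:critical}
Let $L$ be the set of critical roots.
Then $\tau$ and $\tau_L$ have the same class in $H^2(A,\bY)$.
\end{lem}

\begin{proof}
We must show that $\tau_{\Phi\smallsetminus L}$ is a coboundary.
The module $\bY$ is a direct sum over the components of $\Phi$, and $A$ permutes
the summands. By Shapiro's lemma we may assume that $\Phi$ is irreducible.

Suppose first that $\Phi$ is not critical, so that $L$ is empty.
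As $\{\pm1\}$ is a direct factor of $\Q^\times$, it is enough to split
\eqref{eq:aut}, for the adjoint group and $F=\Q$, over a subgroup of odd index
in $A$.
In type $\ty A_n$, use the permutation matrices and, if $n\geq2$, the inverse
transpose.
In types $\ty B_n$ and $\ty D_n$, use conjugation by the permutation matrices
that preserve $x_0^2+\sum_{i=1}^n x_ix_{-i}$ and $\sum_{i=1}^n x_ix_{-i}$,
respectively. These account for all of $A$, except in type $\ty D_4$, where they
give a subgroup of index $3$.
In type $\ty G_2$, take a simple root $\beta$ and $y\in\bY$ with
$\pair\beta y=1$. The commuting involutions $yn_\beta$ and $\omega$ lift the
subgroup $\langle s_\beta,-1\rangle$, which has index $3$.

In type $\ty E$ there is nothing to prove.
In types $\ty C_n$ and $\ty F_4$ we have $A=W$, and $R=\Phi\smallsetminus L$ is
the set of short roots.
Form the extension of $W$ by $\bY$ with a section $m$ satisfying
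$m(g)m(h)=\tau_R(g,h)m(gh)$.
Let $s_i$ be the reflection in the simple root $\alpha_i$, and put $m_i=m(s_i)$.
The sum defining $\tau_R(g,h)$ is empty when the lengths of $g$ and $h$ add, so
the $m_i$ satisfy the braid relations.
Also $m_i^2$ is $\alpha_i^\vee$ for short $\alpha_i$ and is trivial for long
$\alpha_i$.
Put $y_i=0$ if $\alpha_i$ is long. For the short simple roots put
\begin{align*}
&y_i=e_i && \text{in type $\ty C_n$, where $\alpha_i=e_i-e_{i+1}$, $i<n$;}\\
&y_3=\alpha_4^\vee,\quad y_4=\alpha_3^\vee+\alpha_4^\vee
&& \text{in type $\ty F_4$, where $\alpha_3,\alpha_4$ are short.}
\end{align*}
We check that the $y_im_i$ satisfy the Coxeter relations.
They are involutions because $\pair{\alpha_i}{y_i}$ is odd for short $\alpha_i$.
A reflection in a long root fixes, modulo $2Y$, each $y_i$ and the coroot of each
short root. This gives every braid relation involving a long simple root.
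If $\alpha_i,\alpha_j$ are short and not adjacent, then $s_i$ fixes $y_j$ and
$s_j$ fixes $y_i$, so $y_im_i$ and $y_jm_j$ commute.
If they are short and $j=i+1$, the braid relation amounts to
\[
y_i+s_iy_j+s_is_jy_i=y_j+s_jy_i+s_js_iy_j\quad\text{in }\bY .
\]
Both sides equal $e_{i+1}$ in type $\ty C_n$, and both equal
$\alpha_3^\vee+\alpha_4^\vee$ in type $\ty F_4$. So the extension splits.
\end{proof}

\begin{lem}
\label{lem:independent}
If $\beta,\beta'$ are orthogonal long roots of a critical component, then
$\beta^\vee$ is primitive in $Y$, and $\beta^\vee,\beta'^\vee$ are linearly
independent in $\bY$.
\end{lem}

\begin{proof}
In types $\ty C_n,\ty E_6,\ty E_7,\ty E_8,\ty F_4$, the roots orthogonal to
$\beta'$ form a system of type $\ty C_{n-1},\ty A_5,\ty D_6,\ty E_7,\ty C_3$,
respectively. This system is irreducible of rank at least two, and $\beta$ is
long in it. So it contains a root $\alpha$ with $\pair\alpha{\beta^\vee}=1$,
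while $\pair\alpha{\beta'^\vee}=0$. The same holds with $\beta$ and $\beta'$
exchanged.
\end{proof}

\section{Actions on root data and actions on reductive groups}
\label{sec:actions}

Let $\Pi=\Gal(k)\times\Gamma$ act on $\Psi$.
Let it act on $\ks$ through $\Gal(k)$, and diagonally on $Y\otimes\ksx$.
For a $\Pi$-stable set of roots $R=-R$, denote by
\[
o_R(\Psi)\in H^2\bigl(\Pi,Y\otimes\ksx\bigr)
\]
the image of the class of $\tau_R$ under $y\mapsto y(-1)$.
Write $o(\Psi)=o_\Phi(\Psi)$.
By Lemma \ref{lem:critical}, we have $o(\Psi)=o_L(\Psi)$.

\begin{lem}
\label{lem:obstruction}
The map $\allr$ is injective, and the class of $\Psi$ is in its image if and only
if $o(\Psi)=0$.
\end{lem}

\begin{proof}
A $\Pi$-equivariant isomorphism $\Psi(G,T)\to\Psi(G',T')$ is induced by a
$\ks$-isomorphism $(G,T)\to(G',T')$. The restriction of the latter to $T$ is
$\Pi$-equivariant on characters, so it is defined over $k$ and commutes with
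$\Gamma$. This proves injectivity, just as in \cite{AL}.

Every pair $(G,T)$ with root datum $\Psi$ becomes isomorphic to $(G_0,T_0)$ over
$\ks$, compatibly with the identification of root data.
By Galois descent, the action therefore lifts exactly when $(G_0,T_0)_{\ks}$ has
a continuous semilinear $\Pi$-action inducing the given action on $\Psi$.
Here the factor $\Gal(k)$ supplies the $k$-structure, and $\Gamma$ acts by
$k$-automorphisms because it commutes with that factor.
By \eqref{eq:aut}, such an action has the form
\begin{equation}
\label{eq:action}
\pi=(\sigma,\gamma)\longmapsto x(\pi)\circ n(\pi)\circ\sigma
\end{equation}
with $x\colon\Pi\to Y\otimes\ksx$ locally constant.
As $n(\pi)$ commutes with $\Gal(k)$, formula \eqref{eq:LS} shows that
\eqref{eq:action} is a homomorphism if and only if the coboundary of $x$ is
$\tau(-1)$.
\end{proof}

\begin{cor}
\label{cor:sylow}
If $\chr k=2$, then every action lifts.
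In general, $o(\Psi)$ vanishes if and only if its restriction to a Sylow
pro-$2$-subgroup of $\Pi$ does.
\end{cor}

\begin{proof}
In characteristic two, $\tau(-1)=1$. In general $2\,o(\Psi)=0$, and restriction
to a Sylow pro-$2$-subgroup is injective on $2$-primary components
\cite[I.2.4]{Se}.
\end{proof}

\begin{lem}[cf.~{\cite[\S2.2]{LS}}]
\label{lem:a-data}
Let $R=-R$ be a $\Pi$-stable set of roots with $\rho_R\in Y$.
Suppose that there is a homomorphism $\chi\colon\Gamma\to k^\times$ such that
$\chi(\gamma)=\epsilon$ whenever $\gamma\alpha=\epsilon\alpha$ with
$\gamma\in\Gamma$, $\alpha\in R$, and $\epsilon=\pm1$.
Then $o_R(\Psi)=0$.
\end{lem}

\begin{proof}
Regard $\chi$ as a character of $\Pi$.
We first construct elements $a_\alpha\in\ksx$, for $\alpha\in R$, such that
\begin{equation}
\label{eq:a-data}
a_{-\alpha}=-a_\alpha,\qquad \pi(a_\alpha)=\chi(\pi)\,a_{\pi\alpha}
\quad(\pi\in\Pi).
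\end{equation}
Choose one root $\alpha$ from each orbit of $\Pi\times\{\pm1\}$ in $R$.
The stabilizer $\Pi_{\pm\alpha}$ of $\{\pm\alpha\}$ acts on $\alpha$ by a sign
character $\epsilon$.
By hypothesis, $\epsilon\chi\colon\Pi_{\pm\alpha}\to k^\times$ is trivial on
$\Pi_{\pm\alpha}\cap\Gamma$. It therefore factors through the image of
$\Pi_{\pm\alpha}$ in $\Gal(k)$, which is an open subgroup.
Hilbert's Theorem 90 provides $a_\alpha$ with
$\pi(a_\alpha)=\epsilon(\pi)\chi(\pi)a_\alpha$ for all $\pi\in\Pi_{\pm\alpha}$.
Then $a_{\pm\pi\alpha}=\pm\chi(\pi)\inv\pi(a_\alpha)$ is well defined for
$\pi\in\Pi$, and \eqref{eq:a-data} holds.

Put
\begin{equation}
\label{eq:x}
x(\pi)=\prod_{\alpha\in R,\ \alpha>0,\ \pi\inv\alpha<0}\alpha^\vee(a_\alpha).
\end{equation}
Given $\pi,\pi'\in\Pi$, sort the roots $\alpha\in R$ by the signs of
$\alpha$, $\pi\inv\alpha$, and $(\pi\pi')\inv\alpha$.
Then $x(\pi)$ and $x(\pi\pi')$ are the products of the $\alpha^\vee(a_\alpha)$
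over the patterns $(+,-,*)$ and $(+,*,-)$, respectively, and $\pi x(\pi')$ is
the product of the $\alpha^\vee(\chi(\pi)a_\alpha)$ over the patterns $(*,+,-)$.
In the coboundary of $x$, the factors $\alpha^\vee(a_\alpha)$ cancel except for
the patterns $(+,-,+)$ and $(-,+,-)$.
These two patterns are exchanged by $\alpha\mapsto-\alpha$, and
$\alpha^\vee(a_\alpha)\,(-\alpha)^\vee(a_{-\alpha})=\alpha^\vee(-1)$.
Using \eqref{eq:rho} to collect the factors $\alpha^\vee(\chi(\pi))$, we get
\begin{equation}
\label{eq:coboundary}
x(\pi)\cdot\pi x(\pi')\cdot x(\pi\pi')\inv
=\tau_R(\pi,\pi')(-1)\cdot(\pi\rho_R-\pi\pi'\rho_R)(\chi(\pi)).
\end{equation}
Since $\rho_R\in Y$, the last factor is the coboundary of
$\pi\mapsto(\pi\rho_R)(\chi(\pi))$.
\end{proof}

\begin{rem}
The lemma applies with $R=\Phi$ if $\Gamma$ has a common eigenvector in
$Y\otimes k$ on which no root vanishes; take $\chi$ to be its eigencharacter.
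Such an action of $\Gamma$ lifts together with any commuting action of
$\Gal(k)$, which need not preserve the eigenline.
\end{rem}

\section{Proofs of Theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Injectivity is part of Lemma \ref{lem:obstruction}.
If $\Gamma$ negates no critical root, apply Lemma \ref{lem:a-data} to the
$W$-stable set $L$, with $\chi=1$. It gives $o(\Psi)=o_L(\Psi)=0$ for every
Galois action, so (a) holds.

Assume (b), and let $\Gal(k)\to\Lambda$ be given.
Restrict the expression in (b) to the image of $\Pi$ in $\Lambda\times\Gamma$ by
the double coset formula, and inflate it to $\Pi$.
This expresses the class of $\tau$ in $H^2(\Pi,\bY)$ as a sum of corestrictions
of classes $\chi'\cup\xi'$ from open subgroups $\Gal(k')\times\Gamma$, with
$\chi'\in H^1(\Gal(k'),\Z/2)$ and $\xi'\in H^1(\Gal(k')\times\Gamma,Y)$.
By Hilbert's Theorem 90, the map $\Z/2\to\ksx$, $i\mapsto(-1)^i$, kills each
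$\chi'$. Cup products and corestrictions are natural in the coefficients, so
$o(\Psi)=0$. This proves (a).

Now assume (a).
Let $\Lambda$ act on $K=\Q(x_\lambda\mid\lambda\in\Lambda)$ by translating the
indices, let $\Gamma$ act trivially on $K$, and take $k=K^\Lambda$.
Then $D=\Lambda\times\Gamma$ is the quotient of $\Pi$ by $\Gal(K)$.
Since $\Gal(K)$ acts trivially on $Y$, we have $H^1(\Gal(K),Y\otimes\ksx)=0$.
Hence inflation
\begin{equation}
\label{eq:inflation}
H^2(D,Y\otimes K^\times)\longrightarrow H^2\bigl(\Pi,Y\otimes\ksx\bigr)
\end{equation}
is injective. By (a), the class of $\tau$ dies in $H^2(D,Y\otimes K^\times)$,
and so also in $H^2(D,Y\otimes(K^\times/\Q_{>0}))$.
Tensor the exact sequence
\[
1\longrightarrow\{\pm1\}\longrightarrow K^\times/\Q_{>0}
\longrightarrow K^\times/\Q^\times\longrightarrow1
\]
with $Y$. We find that the class of $\tau$ is in the image of the connecting map
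\[
\partial\colon H^1\bigl(D,Y\otimes(K^\times/\Q^\times)\bigr)
\longrightarrow H^2(D,\bY).
\]
The abelian group $K^\times/\Q^\times$ is free on the classes $[f]$ of
irreducible polynomials, and $\Lambda$ permutes this basis.
By Shapiro's lemma, the source of $\partial$ is generated by the classes
$\cores_{H\times\Gamma}^D(\xi\otimes[f])$, where $H$ is the stabilizer of $[f]$
in $\Lambda$ and $\xi\in H^1(H\times\Gamma,Y)$.
The group $H$ multiplies $f$ by rational roots of unity, so
$hf=(-1)^{\chi(h)}f$ for some $\chi\in\Hom(H,\Z/2)$.
The coboundary of the cochain $g\mapsto\xi(g)\otimes f$ on $H\times\Gamma$ is
\[
(g,g')\longmapsto g\xi(g')\otimes (gf/f).
\]
Thus $\partial(\xi\otimes[f])=\chi\cup\xi$.
As $\partial$ commutes with corestriction, (b) follows.
\end{proof}

The necessity of the condition in Theorem \ref{thm:involutions} comes from the
following parity constraints.

\begin{lem}
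\label{lem:parity}
Suppose that $\theta$ satisfies condition {\rm(a)} of
Theorem \ref{thm:involutions}.
Let $\beta_1,\dots,\beta_m$ be pairwise orthogonal long roots in a critical
component $\Phi_1$, such that $\delta=\frac12\sum_j\beta_j$ is a root and
$\theta\beta_j=\pm\beta_j$ for all $j$.
Put $s_j=s_{\beta_j}$ and $S=\{j\mid\theta\beta_j=-\beta_j\}$.
\begin{enumerate}[\rm(i)]
\item The cardinality of $S$ is even.
\item If $\Phi_1$ has type $\ty E$, and $\theta$ or $-\theta$ acts on $\Phi_1$ as
a product of some of the $s_j$, then $\sum_{j\in S}\beta_j^\vee\in2Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), put $s_0=\theta\prod_{j\in S}s_j$. For (ii), put $s_0=-s_1\cdots s_m$.
In both cases $\theta,s_0,\dots,s_m$ are commuting automorphisms of $\Psi$ of
order at most two, $s_0$ fixes every $\beta_j$, and
\begin{equation}
\label{eq:theta}
\theta=s_0^{\,p}\prod_{j\in S}s_j\quad\text{on }\Phi_1
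\end{equation}
for some $p\in\{0,1\}$. In case (i) we take $p=1$.

\emph{Step 1: a generic Galois action.}
Let $K=\Q(x_0,\dots,x_m)$, and let $c_i$ be the automorphism of $K$ that changes
the sign of $x_i$ and fixes the other variables.
Put $\Lambda=\langle c_0,\dots,c_m\rangle$, $k=K^\Lambda$, and
$D=\Lambda\times\Gamma$. Let $c_i$ act on $\Psi$ by $s_i$, and let $\Gamma$ act
trivially on $K$.
Define $\chi_i\colon D\to\Z/2$ by $gx_i=(-1)^{\chi_i(g)}x_i$.
The map \eqref{eq:inflation} is again injective, so $\tau(-1)$ is the coboundary
of a cochain $D\to Y\otimes K^\times$.
Since $D$ stabilizes $\Phi_1$, we may project to the corresponding summand of
$Y$, and we assume from now on that $\Phi=\Phi_1$.

Send a nonzero polynomial to its lexicographically leading monomial, multiplied
by the sign of its coefficient. This extends to a $D$-equivariant retraction of
$K^\times$ onto the subgroup generated by $-1,x_0,\dots,x_m$.
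So we may assume that our cochain has the form
\[
g\longmapsto y(g)(-1)\prod_{i=0}^m\xi_i(g)(x_i),
\qquad y(g)\in\bY,\quad\xi_i(g)\in Y .
\]
Comparing exponents of $x_i$ in its coboundary shows that each $\xi_i$ is a
$1$-cocycle. Comparing signs shows that the elements
$\tilde g=y(g)n(g)\in\tA$ satisfy
\begin{equation}
\label{eq:B}
\tilde g\,\tilde h=B(g,h)\,\widetilde{gh},\qquad
B(g,h)=\sum_{i=0}^m\chi_i(g)\,g\xi_i(h)\in\bY .
\end{equation}

\emph{Step 2: relations in $\tA$.}
The vector $\xi_i(c_j)$ is negated by $s_j$. Let $b_{ij}$ be its image in $\bY$.
For $j\ge1$, the vector is an integer multiple of $\beta_j^\vee$, by
Lemma \ref{lem:independent}. For $j=0$, it is orthogonal to
$\beta_1,\dots,\beta_m$, hence to $\delta$.
It follows that $D$ fixes every $b_{ij}$.
By \eqref{eq:theta}, the involution $u=\theta c_0^{\,p}\prod_{j\in S}c_j\in D$
acts trivially on $Y$. So $\xi_i(u)=0$ for all $i$, and $v=\tilde u$ lies in
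$\bY$.
Write $g_i=\tilde c_i$. For $0\le i,j\le m$, equation \eqref{eq:B} now gives
\begin{gather}
g_i^2=b_{ii},\qquad [g_i,g_j]=b_{ij}+b_{ji},\label{eq:rel1}\\
(1+s_j)v=[v,g_j]=p\,b_{0j}+\sum_{i\in S}b_{ij}.\label{eq:rel2}
\end{gather}

For $j\ge1$ write $g_j=y_jn_{\beta_j}$ with $y_j\in\bY$.
For distinct $i,j\ge1$ we have
\[
[g_i,g_j]=\pair{\beta_j}{y_i}\beta_j^\vee+\pair{\beta_i}{y_j}\beta_i^\vee .
\]
Together with \eqref{eq:square}, \eqref{eq:rel1}, and
Lemma \ref{lem:independent}, this yields
\begin{equation}
\label{eq:bij}
b_{ij}=\pair{\beta_j}{y_i}\beta_j^\vee,\qquad
b_{jj}=(\pair{\beta_j}{y_j}+1)\beta_j^\vee
\qquad(i,j\ge1,\ i\ne j).
\end{equation}
For $j\ge 1$, define $f_j\in\Z/2$ by $g_0X_{\beta_j}=(-1)^{f_j}X_{\beta_j}$.
Conjugation by $g_0$ fixes $n_{\beta_j}$ if $f_j=0$ and inverts it if $f_j=1$.
Hence
\[
b_{0j}+b_{j0}=[g_0,g_j]=f_j\beta_j^\vee+(1+s_0)y_j .
\]
Pair this with $\delta$. We have $\pair\delta{\beta_j^\vee}=1$, while $\delta$
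pairs to zero with $b_{j0}$ and, being fixed by $s_0$, with $(1+s_0)y_j$.
As $b_{0j}$ is a multiple of $\beta_j^\vee$, we conclude that
\begin{equation}
\label{eq:b0j}
b_{0j}=f_j\beta_j^\vee,\qquad b_{j0}=(1+s_0)y_j\qquad(j\ge1).
\end{equation}
Put $z=v+\sum_{i\in S}y_i$, and let $1_S$ be the indicator function of $S$.
Substituting \eqref{eq:bij} and \eqref{eq:b0j} into \eqref{eq:rel2}, first for
$j\ge1$ and then for $j=0$, we obtain
\begin{equation}
\label{eq:z}
\pair{\beta_j}{z}+pf_j=1_S(j)\quad(j\ge1),\qquad (1+s_0)z=p\,b_{00}.
\end{equation}

\emph{Step 3: proof of {\rm(i)}.}
Here $p=1$, so by \eqref{eq:z} the element $zg_0$ multiplies $X_{\beta_j}$ by
$(-1)^{1_S(j)}$.
It also fixes every root in the subsystem $\Phi'=\Phi\cap\sum_j\Q\beta_j$.
It therefore acts on the semisimple subalgebra with root system $\Phi'$ as an
element of the adjoint torus, that is, through a homomorphism
$\Z\Phi'\to\{\pm1\}$.
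Evaluating this homomorphism at $\sum_j\beta_j=2\delta$ gives $(-1)^{|S|}=1$.

\emph{Step 4: proof of {\rm(ii)}.}
The element $n_0=\omega\,n_{\beta_1}\cdots n_{\beta_m}$ lifts $s_0$ and fixes
each $X_{\beta_j}$. Its square is $\sum_j\beta_j^\vee=2\delta^\vee$, which is
zero in $\bY$.
If $g_0=y_0n_0$, then $f_j=\pair{\beta_j}{y_0}$ and $b_{00}=g_0^2=(1+s_0)y_0$.
So \eqref{eq:z} says that $z'=z+py_0$ is fixed by $s_0$ and satisfies
$\pair{\beta_j}{z'}=1_S(j)$.
For any $\lambda\in\Z\Phi$ we have
$\lambda+s_0\lambda=\sum_j\pair\lambda{\beta_j^\vee}\beta_j$.
Pairing with $z'$ shows that $\sum_{j\in S}\pair\lambda{\beta_j^\vee}$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:involutions}]
Assume (b), and fix a Galois action commuting with $\theta$.
We may choose the signs $\eta$ to be constant on Galois orbits of
$\theta$-stable critical components.
Let $R$ be the set of long roots in one $\Pi$-orbit of critical components.
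Then $R$ is $W$-stable, so $\rho_R\in Y$.
Since $o(\Psi)=o_L(\Psi)$, it suffices to show that $o_R(\Psi)=0$.

If the components in the orbit are not $\theta$-stable, apply
Lemma \ref{lem:a-data} with $\chi=1$.
Otherwise, divide $R$ into the $\Pi$-stable sets
\[
R'=\{\alpha\in R\mid\theta\alpha=\eta\alpha\},\qquad R''=R\smallsetminus R'.
\]
The set $R'$ is a possibly empty orthogonal union of systems of type $\ty D_4$.
In the usual coordinates for $\ty D_4$, half the sum of the positive coroots is
$(3,2,1,0)$, which lies in the coroot lattice.
Hence $\rho_{R'}\in Y$, and so $\rho_{R''}=\rho_R-\rho_{R'}\in Y$.
Lemma \ref{lem:a-data} applies to $R'$ with $\chi(\theta)=\eta$, and to $R''$
with $\chi(\theta)=-\eta$. Thus $o_R(\Psi)=0$, and (a) holds.

Conversely, assume (a), and let $\Phi_1$ be a $\theta$-stable critical component.

\emph{Types $\ty C_n$ and $\ty F_4$.}
If (b) fails, then $\theta$ negates a long root $\beta_1$ and fixes a long root
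$\beta_2$. These roots are orthogonal, and in both types half the sum of two
orthogonal long roots is a root. This contradicts Lemma \ref{lem:parity}(i).

In the remaining types, scale the inner product so that roots have squared
length $2$. We use the fact that every involution in a Weyl group is a product of
reflections in pairwise orthogonal roots \cite[Lemma 5]{Ca}.

\emph{Types $\ty E_7$ and $\ty E_8$.}
Both $\theta$ and $-\theta$ act through the Weyl group. So $\Q\Phi_1$ has an
orthogonal basis $\mathcal B_{1}\sqcup\mathcal B_{-1}$ consisting of roots, where
$\theta$ acts on $\mathcal B_\eta$ by $\eta$.
A root that is not proportional to a basis vector has inner products $0,\pm1$
with the basis vectors. It is therefore
$\frac12(\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)$ for four of them.
By Lemma \ref{lem:parity}(i), an even number of these four lie in each
$\mathcal B_\eta$. Hence
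\[
\lambda_\eta=\tfrac12\sum_{\beta\in\mathcal B_\eta}\beta
\]
belongs to the weight lattice. Its squared length is $|\mathcal B_\eta|/2$.
Choose $\eta$ so that $|\mathcal B_\eta|\le4$ in type $\ty E_8$, and so that
$|\mathcal B_\eta|$ is even in type $\ty E_7$.
The weight lattice of $\ty E_8$ is the root lattice, and a weight of $\ty E_7$
outside the root lattice has squared length in $\frac32+2\Z$.
So $\lambda_\eta$ lies in the root lattice, which is even, and
$|\mathcal B_\eta|$ is $0$ or $4$.
In the first case no root satisfies $\theta\alpha=\eta\alpha$.
In the second, $\lambda_\eta$ is a root. The roots with
$\theta\alpha=\eta\alpha$ then form an irreducible simply laced system of rank
four that contains four orthogonal roots, and such a system has type $\ty D_4$.

\emph{Type $\ty E_6$.}
One of $\pm\theta$ acts through the Weyl group, hence as a product of
reflections in orthogonal roots.
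Passing repeatedly to the roots orthogonal to a given root leads through the
types $\ty E_6,\ty A_5,\ty A_3,\ty A_1$ to the empty system.
So every sequence of pairwise orthogonal roots extends to a maximal one
$\beta_1,\dots,\beta_4$, and the Weyl group is transitive on the maximal
sequences.
As $\ty E_6$ contains $\ty D_4$, it follows that $\frac12\sum_j\beta_j$ is a
root. Thus both parts of Lemma \ref{lem:parity} apply.
By part (i), $|S|$ is even. By part (ii) and Lemma \ref{lem:independent},
$|S|\ne2$.
So \eqref{eq:theta} shows that $\theta$ acts as $\pm1$ or $\pm s_0$, where
$s_0=-s_1s_2s_3s_4$.
No root is orthogonal to all four $\beta_j$, so $s_0$ negates no root.
In each case the set in (b) is empty for one choice of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Only surjectivity is in question.
It follows from Corollary \ref{cor:sylow} in case (i).
It follows from Theorem \ref{thm:main} in case (ii), because an element that
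negates a root has even order.
In case (iii) with $|\Gamma|$ even, a Sylow pro-$2$-subgroup of $\Pi$ is
generated by an involution $\theta\in\Gamma$.
By \eqref{eq:rho}, $\tau(\theta,\theta)=\rho_\Phi+\theta\rho_\Phi$ in $\bY$.
So on $\langle\theta\rangle$, the cocycle $\tau(-1)$ is the coboundary of the
normalized cochain $\theta\mapsto\rho_\Phi(-1)$, and
Corollary \ref{cor:sylow} applies.

Suppose that (i), (ii), and (iii) all fail.
We claim that for some finite separable extension $k'/k$ and some subgroup
$\Gamma'\le\Gamma$, there is an action of $\Pi'=\Gal(k')\times\Gamma'$ on the
adjoint root datum $\Psi'$ of type $\ty C_3$ that does not lift.
Granting this, let $\Psi$ be the product of copies of $\Psi'$ indexed by
$\Pi/\Pi'$, with the induced action of $\Pi$.
Restriction to $\Pi'$, followed by projection to the factor indexed by the
trivial coset, sends $o(\Psi)$ to $o(\Psi')\neq0$. So $\allr$ is not surjective.

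To prove the claim, suppose first that $\Gamma$ has a cyclic subgroup $\Gamma'$
of order four. Take $k'=k$ with the trivial Galois action, and let a generator of
$\Gamma'$ act by $e_1\mapsto e_2\mapsto-e_1$ and $e_3\mapsto-e_3$.
Over an algebraic closure, any lift of the generator is conjugation by a monomial
matrix $(g_1,g_2)\in\mathrm{Sp}_4\times\mathrm{SL}_2\subset\mathrm{Sp}_6$.
Each $g_i$ permutes the coordinate lines cyclically and has determinant one, so
$g_1^4=-1$ and $g_2^2=-1$.
Then $(g_1,g_2)^4=(-1,1)$ is not central, so the action does not lift.

Otherwise, either $\Gamma$ contains a Klein four-group, or $|\Gamma|$ is even and
some finite separable extension of $k$ has a separable quadratic extension.
In both cases we can choose $\Pi'$ of the form $\langle\theta\rangle\times\Pi''$,
where $\theta\in\Gamma$ is an involution and $\Pi''$ has an open subgroup of
index two.
Put $\alpha=2e_1$ and $\beta=2e_2$. Let $\theta$ act by $s_\alpha$, and let
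$\Pi''$ act through a continuous surjection onto $\langle s_\beta\rangle$.
A lift \eqref{eq:action} of this action would provide commuting elements
\[
g=t\,n_\alpha,\qquad g'=t'\,n_\beta\,\sigma
\qquad\bigl(t,t'\in Y\otimes\ksx,\ \sigma\in\Gal(k')\bigr)
\]
with $g^2=1$. Here $n_\alpha$ and $n_\beta$ are defined over $\Z$ and commute.
The relation $g^2=1$ reads $t\cdot s_\alpha(t)\cdot\alpha^\vee(-1)=1$.
Evaluating the roots $e_1+e_2$ and $\mu=e_2+e_3$ on it gives $\beta(t)=-1$ and
$\mu(t)=\pm1$.
The relation $gg'=g'g$ reads $t\cdot s_\alpha(t')=t'\cdot s_\beta(\sigma t)$.
Since $s_\alpha\mu=\mu$ and $s_\beta\mu=\mu-\beta$, evaluating $\mu$ on it gives
\[
\mu(t)=\sigma\bigl(\mu(t)\beta(t)\inv\bigr)=-\mu(t).
\]
This is impossible because $\chr k\ne2$.
\end{proof}

\section{Remarks on Quasisplit Forms}
\label{sec:quasisplit}

When $\Gamma$ stabilizes a base, the corresponding class in $\allT$ contains a
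triple with $G$ quasisplit \cite{AL}. This is false in general, even for
$\Gamma$ of odd order.
Take $k=\mathbb R$ and $\Psi$ semisimple of type $\ty A_2$. Let complex
conjugation act by $-1$, and let $\Gamma$ be the subgroup of order three in $W$.
The action lifts by Theorem \ref{thm:main}.
In any lift, $T$ is anisotropic and $\Gamma$ permutes the three pairs of roots
transitively by real automorphisms. So the roots are all compact or all
noncompact. A root that is the sum of two noncompact roots is compact.
Hence all roots are compact, and $G$ is anisotropic.

The following substitute holds over every field.

\begin{prop}
Let $\Gal(k)\times\Gamma$ act on $\Psi$ so that no element of $\Gamma$ negates a
root. Then the action has a lift $(G,T,\varphi)$ in which $G$ is the twist of a
quasisplit group $G^*$ by a class in $H^1(k,G^*_{\mathrm{sc}})$, where
$G^*_{\mathrm{sc}}$ is the simply connected cover of the derived group of $G^*$.
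In particular, $G$ can be taken quasisplit if $k$ is a finite field, a
nonarchimedean local field, or a global field without real places.
\end{prop}

\begin{proof}
Take the lift \eqref{eq:action} defined by the cochain \eqref{eq:x}, with
$R=\Phi$ and $\chi=1$.
Write the action of $\sigma\in\Gal(k)$ on $\Psi$ as $w(\sigma)d(\sigma)$, as in
\S\ref{sec:cocycles}.
Twisting $G_0$ by the pinned automorphisms $d(\sigma)$ gives a quasisplit group
$G^*$.
Both $x(\sigma)$ and $n_{w(\sigma)}$ are naturally elements of
$G^*_{\mathrm{sc}}(\ks)$.
Formula \eqref{eq:LS} holds for the Tits representatives in this group
\cite[Lemma 2.1.A]{LS}, and the proof of \eqref{eq:coboundary} is unchanged if
$Y$ is replaced by the coroot lattice.
So $\sigma\mapsto x(\sigma)n_{w(\sigma)}$ is a $1$-cocycle in
$G^*_{\mathrm{sc}}(\ks)$, and $G$ is the twist of $G^*$ by it.
For the fields listed, $H^1(k,G^*_{\mathrm{sc}})$ is trivial, by the theorems of
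Lang, of Kneser and Bruhat--Tits, and of Kneser, Harder, and Chernousov,
respectively.
\end{proof}

\end{document}
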